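\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fing}{\operatorname{finger}}
\newcommand{\gap}{\operatorname{gap}}

\title{\bfseries A Short Proof of the Small-Particle Limit\\
for Hastings--Levitov Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorems of Norris and Turner for the
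Hastings--Levitov model with $\alpha=0$. As the particle size $\delta$ tends
to zero, the cluster fills out a growing disc, and its fingers and gaps
converge to backward and forward coalescing Brownian motions. One martingale
estimate and one area integral locate every particle of the cluster. They
improve the error in the shape theorem from $\delta^{2/3}\log^8(1/\delta)$ to
$\delta\log(1/\delta)$, and they make the harmonic measure condition on the
particle unnecessary. Fingers and gaps are then handled by a deterministic
argument which serves for both scalings.
\end{abstract}

\section{Introduction}

Let $K_0$ be the closed unit disc and $D_0$ its complement in the Riemann
sphere. Fix a connected set $P\subseteq D_0$, the \emph{basic particle}, whose
closure contains $1$. We require that $K=K_0\cup P$ be compact and locally
connected, with simply connected complement $D$. Let $F:D_0\to D$ be the
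conformal isomorphism with $F(z)=e^cz+O(1)$ at infinity, where $c>0$. It extends
continuously to the unit circle. Put $G=F^{-1}$. Given independent uniform
random variables $\Theta_1,\Theta_2,\dots$ in $[0,2\pi)$, set
\[
F_n(z)=e^{i\Theta_n}F(e^{-i\Theta_n}z),\qquad
\Phi_n=F_1\circ\dots\circ F_n,\qquad \Phi_0=\id.
\]
The \emph{cluster} $K_n$ is the complement of $D_n=\Phi_n(D_0)$. It is obtained
from $K_{n-1}$ by adding the particle $P_n=\Phi_{n-1}(e^{i\Theta_n}P)$. This is
the model of Hastings and Levitov \cite{HL} with parameter $\alpha=0$.

Norris and Turner \cite{NT} determined the shape and the internal structure of
$K_n$ when $P$ is small. We prove their theorems again, using none of their
estimates. The principal task is to show that the whole of $P_n$ is near
$e^{cn+i\Theta_n}$. The obstacle is that $\Phi_{n-1}$ is far from uniformly
close to a dilation near the unit circle, which is where we need to apply it.

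We get round this in two steps. First, at any \emph{fixed} point, however close
to the circle, $\Phi_{n-1}$ is close to a dilation with overwhelming
probability. Second, since $\Theta_n$ is uniform and independent of
$\Phi_{n-1}$, the formula for the area of a conformal image shows that
$\Phi_{n-1}$ is H\"older continuous on $e^{i\Theta_n}P$, with a constant of
polynomial size. So it is enough to test polynomially many points of $P$.

The results are stated in Section \ref{S:res}. The complete proof of the shape
theorem is in Sections \ref{S:basic} and \ref{S:loc}. Section \ref{S:flow} treats
the flow of harmonic measure, and Section \ref{S:fg} the fingers and gaps.
Apart from textbook material, we rely only on Freedman's inequality and, in the
last two sections, on the standard properties of the limiting Brownian flow.

\section{Review of related work}

Rohde and Zinsmeister \cite{RZ} studied this model for a fixed particle. The
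small-particle limit is due to Norris and Turner \cite{NT}. Their proof of the
shape theorem starts from a fluid limit for the inverse maps $\Phi_n^{-1}$,
which holds down to about $\delta^{2/3}$ from the cluster. They then keep
particles out of deep fjords, by means of a Beurling estimate, a count of the
fjords under a harmonic measure condition on $P$, and a decay estimate for
harmonic measure. A further comparison process controls the angular
displacement. Lemmas \ref{L:point} and \ref{L:area} replace all of these steps.

The martingale obtained by composing the maps in reverse order was used by
Silvestri \cite{Sil} to study fluctuations away from the boundary. Berger,
Procaccia and Turner \cite{BPT} used it for the stationary slit model in the
half-plane. For that model, Berger and Procaccia \cite{BP} showed that linear
growth of the height makes the fluctuations logarithmic even at boundary points,
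and they bounded the maximal height using a net and a derivative estimate.
Lemma \ref{L:point} adapts their idea. Lemma \ref{L:area} is an elementary
quantitative case of a phenomenon studied by Nagel, Rudin and Shapiro
\cite{NRS}: a holomorphic function with finite Dirichlet integral has tangential
limits almost everywhere. What we add is the use of this phenomenon to pass from
single points to whole particles of arbitrary shape.

The coalescing Brownian flow goes back to Arratia \cite{Arr}; see also
\cite{TW,FINR}. The convergence of flows of localized disturbances to it was
proved by Norris and Turner \cite{NT15}. Section \ref{S:flow} is a condensed
form of their argument, included so that our account is complete. The comparison
of fingers and gaps with flow lines, and the use of straight segments between
cluster points to confine a gap, come from \cite{NT}. We replace the global
barrier built there by a single short crosscut.

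For slit particles, more is now known. Chen, Li, Procaccia and Zong \cite{CLPZ}
prove that the collections of all fingers and all gaps converge to the double
Brownian web. Zong \cite{Zong} obtains rates of convergence, including an error
of order $\delta\log(1/\delta)$ for one finger. We do not recover those results.
Our concern is with the theorems of \cite{NT}, for general particles.

\section{Statement of results}\label{S:res}

We use two conditions on the basic particle:
\begin{gather}
P\subseteq\{|z-1|\le\delta\},\qquad 1+\delta\in P,\qquad
P=\{\bar z:z\in P\},\label{A1}\\
P\subseteq\{\re z>1\}.\label{A2}
\end{gather}
Both hold for a slit and for a tangent disc. Both are assumed in \cite{NT},
together with a third condition, on harmonic measure, which we shall not need.
Throughout, $\delta$ is smaller than some absolute constant, and $C$ denotes an
absolute constant whose value may change from line to line.

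We work in logarithmic coordinates. Write $\tilde K_n$, $\tilde D_n$,
$\tilde D$ for the preimages of $K_n$, $D_n$, $D$ under $\exp$, and
$H=\{\re z>0\}$. Let $\tilde F:H\to\tilde D$ be the lift of $F$ with
$\tilde F(z)-z\to c$ as $\re z\to\infty$, and let $\tilde G$ be its inverse.
With $\tilde P=\log P$ (principal branch), set
\[
\tilde F_n(z)=\tilde F(z-i\Theta_n)+i\Theta_n,\qquad
\tilde\Phi_n=\tilde F_1\circ\dots\circ\tilde F_n,\qquad
\tilde P_n=\tilde\Phi_{n-1}(\tilde P+i\Theta_n).
\]

\begin{theorem}\label{T:shape}
Assume \eqref{A1} and \eqref{A2}, and put $m=\lfloor\delta^{-6}\rfloor$. There is
an absolute constant $C$ such that the following statements all hold with
probability at least $1-C\delta^3$. First,
\begin{equation}\label{LOC}
|z-cn-i\Theta_n|\le C\delta\log(n/\delta)
\quad\text{for all $n\ge1$ and all $z\in\tilde P_n$}.
\end{equation}
Second, with $\varepsilon=C\delta\log(1/\delta)$,
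\begin{itemize}
\item[\rm(i)] $|z-e^{cn+i\Theta_n}|\le\varepsilon e^{cn}$ for $n\le m$ and
$z\in P_n$;
\item[\rm(ii)] $\dist(w,K_n)\le\varepsilon e^{cn}$ for $n\le m$ and
$|w|\le e^{cn}$;
\item[\rm(iii)] $|z|\ge(1-\varepsilon)e^{cm}$ for $n>m$ and $z\in P_n$.
\end{itemize}
\end{theorem}

This contains \cite[Theorems 3.1 and 6.5]{NT}, where (i)--(iii) are obtained
with $\varepsilon=\delta^{2/3}\log^8(1/\delta)$ and with probability tending
to $1$.

To state the next result we need the boundary values of $\tilde G$. Let
$\{e^{i\theta}:|\theta|\le q_0\}$ be the least such arc containing all limit
points of $P$ on the unit circle. Thus $q_0\le2\delta$, and $q_0=0$ under
\eqref{A2}. For $q_0<\theta<2\pi-q_0$ we have $\tilde G(i\theta)=ig(\theta)$,
where, by reflection and symmetry, $g$ is an increasing homeomorphism onto an
interval $(q,2\pi-q)$. Put $g=q$ on $(0,q_0]$, and extend $g$ so that
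$u(\theta)=g(\theta)-\theta$ is odd and $2\pi$-periodic. Define $\rho$ by
$\rho^{-1}=\frac1{2\pi}\int_0^{2\pi}u^2$. There are two scalings, each given by a
space unit $\kappa$ and a time unit $\nu=\rho\kappa^2$:
\[
\text{\emph{long-time}:}\ \ \kappa=1,\ \nu=\rho;\qquad\qquad
\text{\emph{local}:}\ \ \kappa=(\rho c)^{-1/2},\ \nu=1/c.
\]
In either case put $\sigma(x+iy)=(x/(c\nu),\,y/\kappa)$. Fix $T>0$ and let
$N=\lfloor\nu T\rfloor$.

Fingers and gaps are defined as in \cite{NT}. The \emph{particles} of
$\tilde K_N$ are the sets $\tilde\Phi_n(\tilde P+i\theta)$ with $0\le n<N$ and
$\theta\in\Theta_{n+1}+2\pi\Z$. Such a particle has \emph{attachment point}
$\tilde\Phi_n(i\theta)$, which lies either on $i\R$ or in an earlier particle,
its \emph{parent}. For $\re z\ge0$, the set $\fing(z)$ consists of the particle
nearest to $z$, all its ancestors, and the point where the oldest of these is
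attached to $i\R$. It is connected.

A \emph{gap path} is a path $(p_\tau)_{\tau\ge0}$, parametrized by arc length,
such that $\re p_\tau\to\infty$ and $p_\tau=\xi(\tau,1)$ for some continuous map
$\xi:[0,\infty)\times[0,1]\to\C$ with $\xi(\tau,t)\in\tilde D_N$ for $t<1$. Let
$p_0$ be the point nearest to $z$ outside the interior of $\tilde K_N$. Then
$\gap(z)$ is the trace of the gap path from $p_0$ which, for all large $R$, is
the shortest to reach the line $\{\re w=R\}$. In these definitions ties may be
broken in any way.

The limit is the coalescing Brownian flow, on the circle for the long-time
scaling and on the line for the local one. Through a given point $e=(s,x)$ this
flow has a continuous path $(\gamma^e_t)_{t\ge0}$, whose parts after and before
time $s$ are forward and backward Brownian motions. Details are given in
Section \ref{S:flow}.

\begin{theorem}\label{T:fg}
Assume \eqref{A1} and \eqref{A2}, and let $E\subseteq[0,T]\times\R$ be finite.
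In either scaling, as $\delta\to0$, the family of closed sets
\[
\big(\sigma(\fing(\sigma^{-1}e)),\ \sigma(\gap(\sigma^{-1}e))\big)_{e\in E}
\]
converges in law for the local Hausdorff metric, uniformly in $P$, to
\[
\big(\{(t,\gamma^e_t):0\le t\le s\},\
\{(t,\gamma^e_{t\wedge T}):t\ge s\}\big)_{e=(s,x)\in E}.
\]
\end{theorem}

Uniformity in $P$ means that the convergence holds along every sequence of basic
particles with $\delta\to0$. This result contains
\cite[Theorems 3.2, 3.3 and 8.2]{NT}. The remaining theorem of \cite{NT}, on the
harmonic measure flow, is Theorem \ref{T:flow} below.

\section{Estimates for the basic map}\label{S:basic}

Assume \eqref{A1}. The function $h(z)=\tilde F(z)-z$ is holomorphic on $H$,
continuous and bounded on $\bar H$, and $2\pi i$-periodic. It tends to $c$ as
$\re z\to\infty$, and $\re h(i\theta)=\log|F(e^{i\theta})|\in[0,\delta]$. The
maximum principle and the mean value property give
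\begin{equation}\label{MEAN}
0\le\re h(z)\le\delta,\qquad
\frac1{2\pi}\int_0^{2\pi}h(z-i\theta)\,d\theta=c,\qquad z\in\bar H.
\end{equation}
Write $\|z\|=\dist(z,2\pi i\Z)$.

\begin{proposition}\label{P:basic}
We have $\delta^2/6\le c\le5\delta^2$ and, for $w\in\tilde D$ and $z\in\bar H$,
\begin{equation}\label{BASIC}
|\tilde G(w)-w+c|\le\frac{C\delta^2}{\delta+\|w\|},\qquad
|h(z)-c|\le\frac{C\delta^2}{\delta+\|z\|}.
\end{equation}
\end{proposition}

\begin{proof}
We use a classical form of Koebe's theorem \cite[Chapter 2]{Duren}: if
$U(z)=z+a+O(1/z)$ is univalent on $\{|z-z_0|>R\}$, then every value omitted by
$U$ lies within $2R$ of $z_0+a$.

By reflection in the unit circle, $G$ extends to a univalent function on
$\{|z-1|>\delta\}$ which fixes $0$. Apply the above to
$U(z)=e^cG(z)=z+a+O(1/z)$. As $z$ approaches the circle $|z-1|=\delta$, the
values $U(z)$ accumulate only at omitted values, so
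$\limsup|U(z)-z-a|\le3\delta$. The maximum principle for $(z-1)(U(z)-z-a)$ then
yields
\[
|e^cG(z)-z-a|\le\frac{3\delta^2}{\delta\vee|z-1|}
\]
for $|z-1|>\delta$. This holds also for the remaining $z\in D$, because for them
$e^cG(z)$ is an omitted value. Taking $z=0$ gives $|a|\le3\delta^2$. Taking
$z=-1$, where $|G(z)|=1$, then gives $c\le e^c-1\le5\delta^2$. Moreover
\[
\left|\frac{e^cG(z)}z-1\right|\le\frac{9\delta^2}{\delta\vee|z-1|},
\qquad z\in D.
\]
Put $z=e^w$, take logarithms, and use $|e^w-1|\ge\|w\|/C$. This gives the first
bound in \eqref{BASIC}. On substituting $w=\tilde F(z)$ we get $|h|\le C\delta$,
hence $\delta+\|z\|\le C(\delta+\|w\|)$, and hence the second bound.

Finally, $F+1/F$ is univalent on $D_0$ and omits $-2$ and
$2+\delta^2/(1+\delta)$. Its omitted set has diameter at most $4e^c$, so
$4e^c\ge4+\delta^2/(1+\delta)$, which implies $c\ge\delta^2/6$.
\end{proof}

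\section{The location of particles}\label{S:loc}

In this section we assume \eqref{A1} and \eqref{A2}. Let $\cF_n$ be the
$\sigma$-algebra generated by $\Theta_1,\dots,\Theta_n$. We shall use Freedman's
inequality \cite{Fre}: if $M$ is a real martingale starting from $0$, with
increments bounded by $a$, and $V_n$ is the sum of the conditional variances of
its first $n$ increments, then
\[
\PP(M_n\ge t,\ V_n\le v)\le\exp\{-t^2/(2v+2at)\},\qquad t,v>0.
\]

\begin{lemma}\label{L:point}
For all $n\ge1$, $z\in\bar H$ and $t\ge\delta\log(n/\delta)$,
\[
\PP\big(|\tilde\Phi_n(z)-z-cn|>t\big)\le5e^{-t/(C\delta)}.
\]
\end{lemma}

\begin{proof}
Let $Z_0=z$ and $Z_{k+1}=\tilde F_{k+1}(Z_k)=Z_k+h(Z_k-i\Theta_{k+1})$. Then $Z_n$
has the same law as $\tilde\Phi_n(z)$. Put $X_k=\re Z_k$. By \eqref{MEAN} and
\eqref{BASIC}, $M_k=Z_k-z-ck$ is a martingale with increments bounded by
$C\delta$, and
\[
\E\big(|M_{k+1}-M_k|^2\,\big|\,\cF_k\big)
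\le\int_0^\infty\frac{C\delta^4\,dy}{(\delta+X_k+y)^2}
=\frac{C\delta^4}{\delta+X_k}.
\]
The increments of $X$ lie in $[0,\delta]$ and have conditional mean $c$. Since
$e^{-x}\le1-x/2$ on $[0,1]$, the process $\exp\{(ck/2-X_k)/\delta\}$ is a
supermartingale, with initial value at most $1$. So, outside an event of
probability $e^{-t/\delta}$, we have $X_k\ge ck/2-t$ for all $k$. In that case
the first $n$ conditional variances sum to at most
\[
\sum_{k<n}\frac{C\delta^4}{\delta+(ck/2-t)^+}
\le C\delta^3\Big(1+\frac tc\Big)+\frac{C\delta^4}c\log\frac n\delta
\le C\delta t.
\]
Now apply Freedman's inequality at level $t/2$ to $\pm\re M$ and $\pm\im M$.
\end{proof}

Consider the convex parabolic region
$\Pi=\{x+iy:0<x\le1/2,\ y^2\le2x\}$. If $x+iy\in\tilde P$, then $e^x\cos y>1$ by
\eqref{A2}, so $x>-\log\cos y\ge y^2/2$. Hence
$\tilde P+[0,\delta]\subseteq\Pi$.

\begin{lemma}\label{L:area}
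Fix $n\ge1$ and put $\Psi(z)=\tilde\Phi_{n-1}(z+i\Theta_n)$. There is a random
variable $W$ with $\E W\le6(1+n\delta)$ such that
\[
|\Psi'(z)|\le\sqrt{2W}\,(\re z)^{-3/4}\quad\text{for all $z\in\Pi$}.
\]
\end{lemma}

\begin{proof}
Set
\[
W=\int_0^1\int_{-3\sqrt x}^{3\sqrt x}|\Psi'(x+iy)|^2\,\frac{dy\,dx}{\sqrt x}.
\]
Averaging over $\Theta_n$ gives
\[
\E(W\mid\cF_{n-1})=\frac6{2\pi}\int_0^1\int_0^{2\pi}
|\tilde\Phi_{n-1}'(x+i\theta)|^2\,d\theta\,dx.
\]
The double integral is the area of the image of $\{0<\re z<1\}$ under
$\tilde\Phi_{n-1}$, which is injective on the cylinder $H/2\pi i\Z$. By
\eqref{MEAN} this image lies in $\{0<\re z<1+n\delta\}$, so the area is at most
$2\pi(1+n\delta)$.

For $z=x+iy\in\Pi$, the disc $B$ of radius $x/2$ about $z$ lies in the region of
integration for $W$. Since $|\Psi'|^2$ is subharmonic,
\[
|\Psi'(z)|^2\le\frac4{\pi x^2}\iint_B|\Psi'|^2
\le\frac4{\pi x^2}\sqrt{3x/2}\;W\le2Wx^{-3/2}.\qedhere
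\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:shape}]
Fix $n\ge1$, take $\Psi$ and $W$ from Lemma \ref{L:area}, and put $L=n/\delta$ and
$\eta=L^{-12}$. Choose a deterministic $\eta$-net in $\tilde P+\eta$ with at most
$C\eta^{-2}$ points. Condition on $\Theta_n$ and apply Lemma \ref{L:point}, with
$n-1$ in place of $n$, at each of them (there is nothing to do if $n=1$). If $A$
is a large enough absolute constant then, outside an event of probability
$CL^{-3}$,
\[
|\Psi(z')-z'-i\Theta_n-c(n-1)|\le A\delta\log L
\quad\text{for every net point $z'$}.
\]
By Markov's inequality, $W\le L^4$ outside a further event of probability
$6L^{-3}$. Given $z\in\tilde P$, move horizontally to $z+\eta$ and then straight
to a net point $z'$ within distance $\eta$. Integration of the bound in
Lemma \ref{L:area} along this path gives
\[
|\Psi(z)-\Psi(z')|\le\sqrt{2W}\,(4\eta^{1/4}+\eta^{1/4})\le8/L\le8\delta.
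\]
As $|z'|\le3\delta$ and $\tilde P_n=\Psi(\tilde P)$, we have proved \eqref{LOC} for
this $n$. The exceptional probabilities sum over $n$ to at most $C\delta^3$.

Next, let $\ell=\lceil20\pi\delta^{-1}\log(1/\delta)\rceil$, and cover the circle
by at most $7/\delta$ arcs of length $\delta$. A given block of $\ell$
consecutive angles misses a given arc with probability at most
$e^{-\ell\delta/2\pi}\le\delta^{10}$. So, outside an event of probability
$7\delta^3$, every such block among $\Theta_1,\dots,\Theta_m$ visits every arc.
Let $\cG$ be the event that this holds together with \eqref{LOC}. Since
$c\ell\le C\delta\log(1/\delta)$, we can fix $r=C\delta\log(1/\delta)\ge c\ell$ so
that, on $\cG$:
\begin{itemize}
\item[(a)] for $0\le n<m$ and $\theta\in\Theta_{n+1}+2\pi\Z$, the particle
$\tilde\Phi_n(\tilde P+i\theta)$ and its attachment point lie within $r$ of
$cn+i\theta$;
\item[(b)] for $\ell\le n\le m$, every $w$ with $0\le\re w\le c(n+1)$ lies within
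$r$ of the attachment point of a particle of $\tilde K_n$.
\end{itemize}
For (b), use a block of indices $k\le n$ with $|ck-\re w|\le c(\ell+1)$.

Statement (i) follows from \eqref{LOC} on exponentiating. For $n\le m$, every $w$
with $\re w\le cn$ is within $r$ of $\tilde K_n$: use (b) if $n\ge\ell$ and
$\re w\ge0$, and the left half-plane otherwise. This gives (ii). Finally,
$cn-C\delta\log(n/\delta)$ is increasing for $n\ge m$, so \eqref{LOC} gives (iii).
\end{proof}

\section{The harmonic measure flow}\label{S:flow}

Only \eqref{A1} is assumed here. For a non-decreasing function $\psi$ on $\R$,
write $\psi^-$ and $\psi^+$ for its left- and right-continuous versions. Write
$\psi_j\to\psi$ if
\[
\psi^-(x)\le\liminf_j\psi_j^-(x_j)\le\limsup_j\psi_j^+(x_j)\le\psi^+(x)
\quad\text{whenever $x_j\to x$}.
\]
This is convergence at the continuity points of $\psi$, and so is convergence in
the metrics of \cite{NT,NT15}.

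Let $\Lambda=2\pi\Z$ for the circle and $\Lambda=\{0\}$ for the line. The
coalescing Brownian flow is a random family $(\phi_{ts}:0\le s\le t)$ of
non-decreasing functions. We use the following properties, for which see
\cite[Sections 2, 3, 7 and 8]{NT15} and \cite{Arr,TW}.
\begin{itemize}
\item[(B1)] The map $(s,t)\mapsto\phi_{ts}$ is continuous, $\phi_{ss}=\id$, and
for $s'\le s\le t$ we have
$\phi^-_{ts}\circ\phi^-_{ss'}\le\phi^-_{ts'}\le\phi^+_{ts'}
\le\phi^+_{ts}\circ\phi^+_{ss'}$.
\item[(B2)] Fix $e=(s,x)$. Almost surely, for every $t\ge s$ the values
$\phi^\pm_{ts}(x)$ agree, and for every $t\le s$ exactly one $y$ satisfies
$\phi^-_{st}(y)\le x\le\phi^+_{st}(y)$. Denote by $\gamma^e_t$ this common value,
or this $y$. The path $\gamma^e$ is continuous. The forward parts of these paths
are coalescing Brownian motions, and so are the backward parts.
\item[(B3)] The joint law of countably many forward parts is characterized as
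follows. Each is a Brownian motion in their joint filtration. Any two have zero
covariation until their difference hits $\Lambda$, and a constant difference
afterwards.
\end{itemize}

Put $g_n(x)=g(x-\Theta_n)+\Theta_n$. The rescaled \emph{harmonic measure flow} is
\[
\psi^\pm_{nk}(x)=\kappa^{-1}g_n^\pm\circ\dots\circ g_{k+1}^\pm(\kappa x),
\qquad 0\le k\le n.
\]
Since $g$ has countably many jumps and intervals of constancy, $\psi^\pm_{nk}$
are almost surely the two versions of one function $\psi_{nk}$.

\begin{theorem}\label{T:flow}
Fix either scaling, and take a sequence of basic particles, indexed by $j$, which
satisfy \eqref{A1} with $\delta\to0$. The models can be coupled with a coalescing
Brownian flow $\phi$ so that, almost surely, $\psi_{n_jk_j}\to\phi_{ts}$ whenever
$k_j\le n_j$, $k_j/\nu\to s$ and $n_j/\nu\to t$.
\end{theorem}

Here and below we suppress the dependence on $j$ of $\psi$, $\nu$ and the other
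data of the model. Because $\phi$ is continuous, the conclusion is equivalent to
uniform convergence over time intervals in any compact set. This is convergence
in the space of cadlag weak flows \cite[Section 7]{NT}, so we recover
\cite[Theorem 8.1]{NT}.

\begin{proof}
By \eqref{BASIC}, $q\le C\delta$ and $|u(\theta)|\le C\delta^2/(\delta+|\theta|)$
for $|\theta|\le\pi$. Since $\re h(i\theta)=0$ for $q<|\theta|\le\pi$, we have
$c\le q\delta/\pi$ by \eqref{MEAN}, so $q\ge\delta/2$. Also
$u(\theta)\ge q-\theta$ on $(0,q)$. It follows that
$\delta^{-3}/C\le\rho\le C\delta^{-3}$. In particular
$\kappa\ge\sqrt\delta/C$ in both scalings, and $\kappa\to0$ in the local one. For
$0<|a|\le\pi$, one of $\theta$ and $\theta+a$ is at least $|a|/2$ from $2\pi\Z$,
so the Cauchy--Schwarz inequality gives
\begin{equation}\label{COV}
\beta(a):=\frac\rho{2\pi}\int_0^{2\pi}u(\theta)u(\theta+a)\,d\theta,\qquad
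|\beta(a)|\le C\rho\sqrt{\delta^3\cdot\delta^4/|a|}\le C\sqrt{\delta/|a|}.
\end{equation}

For rational $e=(s,x)$ with $s\ge0$, let
$X^e_t=\psi^\pm_{\lfloor\nu t\rfloor\lfloor\nu s\rfloor}(x)$ for $t\ge s$. The two
signs almost surely give the same path. It is a random walk whose steps have mean
$0$, variance $1/\nu$ and size at most $C\sqrt\delta$, and are independent of the
past of the whole flow. So the family $(X^e)$ is tight, and any subsequential
limit consists of Brownian motions in their joint filtration.

At each step the compensator of $X^eX^{e'}$ changes by
$\nu^{-1}\beta(\kappa(X^e-X^{e'}))$. By \eqref{COV} and periodicity,
$\beta(\kappa a)\to0$ uniformly for $a$ in compact sets disjoint from $\Lambda$.
The walks have bounded fourth moments on bounded time intervals, so we may pass
to the limit. Thus the limit paths have zero covariation until their difference
hits $\Lambda$. For $\lambda\in\Lambda$, monotonicity and periodicity show that
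$X^e-X^{e'}-\lambda$ never takes both signs, and the same is true in the limit. A
continuous martingale with this property stays at $0$ once it gets there. By (B3),
$(X^e)$ converges in law to the forward parts of $(\gamma^e)$. By Skorokhod's
representation we may couple the models with $\phi$ so that, almost surely, the
convergence is locally uniform for every rational $e$.

Now let $k_j,n_j$ be as in the statement, let $x_j\to x$, and let $\eta>0$. By (B1)
there is a rational point $e=(s',x')$, with $s'<s$ or $s'=s=0$, such that
$x<\gamma^e_s<x+\eta$. For large $j$ we have $x_j<X^e_{k_j/\nu}$, and therefore
\[
\psi^+_{n_jk_j}(x_j)\le X^e_{n_j/\nu}\longrightarrow\gamma^e_t
\le\phi^+_{ts}(x+\eta).
\]
Let $\eta\to0$. The lower bound is proved in the same way.
\end{proof}

\section{Fingers and gaps}\label{S:fg}

Assume \eqref{A1} and \eqref{A2}. Take $\delta$ so small that $\ell\le N\le m$,
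and work on the event $\cG$ of Section \ref{S:loc}. The argument is deterministic
until the final proof.

Let $f$ be the generalized inverse of $g$. It is continuous, non-decreasing and
onto, and it vanishes on $[-q,q]$. We have $\tilde F(i\theta)=if(\theta)$ for
$q\le\theta\le2\pi-q$, and $\tilde F(i\theta)\in\tilde P\cup\{0\}$ for
$|\theta|\le q$. In particular $\tilde F(i\R)\supseteq i\R$, so every attachment
point lies in $\tilde\Phi_N(i\R)=\partial\tilde D_N$.

Call $b=(b_0,\dots,b_N)$ a \emph{flow line} if
$b_{n-1}=f(b_n-\Theta_n)+\Theta_n$ for $1\le n\le N$. There is a flow line with
any prescribed value of any one $b_n$. Flow lines are determined and ordered by
their final values, and
\begin{equation}\label{LINE}
\psi^-_{nk}(b_k/\kappa)\le b_n/\kappa\le\psi^+_{nk}(b_k/\kappa),\qquad k\le n.
\end{equation}
We say that $b$ \emph{passes within $d$ of $z$} if $|cn+ib_n-z|\le d$ for some
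$n$. Either $\tilde F_n(ib_n)=ib_{n-1}$, or else $b_{n-1}\in\Theta_n+2\pi\Z$ and
$\tilde F_n(ib_n)\in\tilde P+ib_{n-1}$. So, by induction,
\begin{equation}\label{TRACE}
\text{$\tilde\Phi_n(ib_n)$ equals $ib_0$, or lies in a particle
$\tilde\Phi_k(\tilde P+ib_k)$ with $k<n$.}
\end{equation}
By (a), every flow line $b$ therefore passes within $r$ of $\tilde\Phi_N(ib_N)$.

\begin{proposition}\label{P:det}
Let $0\le\re z\le c(N+1)$, and let $A$ be $\fing(z)$ or $\gap(z)$. There is a flow
line $b$, passing within $2r$ of $z$, with the following property. For each
$w\in A$ there exist $n_1,n_2\le N$ such that
\begin{equation}\label{NEAR}
b_{n_2}-Cr\le\im w\le b_{n_1}+Cr,\qquad
|cn_i-(\re w\wedge cN)|\le Cr\quad(i=1,2).
\end{equation}
Moreover, $\re w\le\re z+Cr$ on the finger and $\re w\ge\re z-Cr$ on the gap.
\end{proposition}

\begin{proof}[Proof for the finger]
Write the particle nearest to $z$ as $\tilde\Phi_n(\tilde P+i\theta)$, and take a
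flow line with $b_n=\theta$. By (a) and (b), $|cn+ib_n-z|\le2r$. By \eqref{TRACE},
each ancestor has the form $\tilde\Phi_k(\tilde P+ib_k)$ with $k<n$, and the
oldest is attached at $ib_0$. Now apply (a).
\end{proof}

A gap path may touch the cluster, so we first lift it to $\bar H$. The map
$\tilde\Phi_N$ is continuous on $\bar H$, differs boundedly from the identity, and
is constant on no interval of $i\R$. Hence, if a path in $\tilde D_N$ converges to
a boundary point, its preimage converges to a point of $i\R$. Indeed, the limit
points of the preimage form a connected set on which $\tilde\Phi_N$ is constant.
Apply the same reasoning to $\tilde\Phi_N^{-1}\circ\xi$ near each point
$(\tau,1)$. It shows that a gap path has the form $p=\tilde\Phi_N\circ\hat p$ with
$\hat p$ a continuous path in $\bar H$. Conversely, a path of this form,
parametrized by arc length and with $\re p_\tau\to\infty$, is a gap path: take
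$\xi(\tau,t)=\tilde\Phi_N(\hat p_\tau+1-t)$.

By a \emph{cut} we mean an open line segment, or an open horizontal ray pointing
right, which lies in $\tilde D_N$ and has its finite endpoints on
$\partial\tilde D_N$. For a cut $S$, let $\hat S$ be the closure of
$\tilde\Phi_N^{-1}(S)$. This is a simple arc, with its finite ends on $i\R$, and it
divides $\bar H$ into two sides. If $p$ is the minimizing path in the definition
of $\gap(z)$, then:
\begin{itemize}
\item[(T)] if $\hat p$ meets $\hat S$ at two times, then $p$ stays in $\bar S$
between them; and if $S$ is a ray, then $p$ stays in $\bar S$ from the first time
that $\hat p$ meets $\hat S$.
\end{itemize}
Otherwise we could reroute $\hat p$ along $\hat S$ and obtain a shorter gap path.

\begin{proof}[Proof for the gap]
If $p_0\in\partial\tilde D_N$, put $o=p_0$. Otherwise $p_0=z$, and we take for $o$
a nearest point of $\partial\tilde D_N$. By (b), the segment $[p_0,o]$ lies within
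$r$ of $z$. It lifts to a path from $\hat p_0$ to some point $i\theta$. Let $b$ be
the flow line with $b_N=\theta$. It passes within $r$ of $o$, and so within $2r$
of $z$.

Fix $w=p_\tau$, and put $w^*=(\re w\wedge cN)+i\im w$. We enclose $w$ in an open
polygon $Q$ whose vertices belong to $\tilde K_N$. If $\re w\le cN-3r$, use (b), or
the left half-plane, to choose four vertices within $r$ of the points
$w\pm3r\pm3ri$. If not, choose two vertices within $r$ of $w^*-3r\pm3ri$, and let
$Q$ be the half-strip bounded by the segment between them and by the horizontal
rays going right from them. In both cases the components of
$\partial Q\cap\tilde D_N$ are cuts, and every point of $\bar Q$ with real part at
most $cN+2r$ is within $Cr$ of $w^*$. By (a), this applies to every bounded cut in
$\partial Q$.

If $[p_0,o]$ meets $\bar Q$, then $|w^*-z|\le Cr$ and the assertions about $w$ are
immediate. Suppose that it does not. We claim that
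\begin{quote}
\emph{there is a bounded cut $S\subseteq\partial Q$ such that $\hat p_0$ and
$i\theta$ lie on the bounded side of $\hat S$.}
\end{quote}
For small $\eta>0$, the map $\tilde\Phi_N$ sends $[\hat p_0,\hat p_0+\eta]$ outside
$\bar Q$ and sends $[\hat p_\tau,\hat p_\tau+\eta]$ into $Q$. Join the images of
$\hat p_0+\eta$ and $\hat p_\tau+\eta$ by a polygonal path in $\tilde D_N$ in
general position. This path crosses $\partial Q$ an odd number of times, so it
crosses some cut $S\subseteq\partial Q$ an odd number of times. Then $\hat S$
separates $\hat p_0$ from $\hat p_\tau$, so $\hat p$ meets $\hat S$ before time
$\tau$. Since $w\notin\bar S$, property (T) shows that $S$ is bounded and that
$\hat p$ does not meet $\hat S$ after time $\tau$. Thus $\hat p_\tau$ is on the
unbounded side and $\hat p_0$ is on the bounded side. So is $i\theta$, because
$[p_0,o]$ avoids $\bar S$. This proves the claim.

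The ends $i\theta_1,i\theta_2$ of $\hat S$ therefore satisfy
$\theta_1<\theta<\theta_2$, and the flow lines $b^1,b^2$ with final values
$\theta_1,\theta_2$ satisfy $b^1\le b\le b^2$. Each $b^i$ passes within $r$ of an
endpoint of $S$, at some index $n_i$, and so within $Cr$ of $w^*$. Hence
\[
b_{n_2}-Cr\le b^2_{n_2}-Cr\le\im w\le b^1_{n_1}+Cr\le b_{n_1}+Cr,
\]
which is \eqref{NEAR}.

For the last assertion, let $n$ be least such that $\tilde K_n$ contains both
endpoints of $S$. By (a), $\tilde K_n\cup S$ lies in the half-plane
$\{\re\zeta\le\re w^*+Cr\}$. The segment $S$ is a crosscut of $\tilde D_n$. The
bounded component $U$ of $\tilde D_n\setminus S$ has its boundary in
$\tilde K_n\cup S$, so it lies in the same half-plane. The two components of
$\tilde D_N\setminus S$ adjoin opposite sides of $S$, so they lie in different
components of $\tilde D_n\setminus S$. The bounded one must then lie in $U$. By the
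claim, $p_0\in\bar U$, and so $\re z\le\re w+Cr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fg}]
Take any sequence of basic particles with $\delta\to0$. It is enough to prove
convergence along a subsequence, so we may assume that $\sum_j\delta_j^3<\infty$.
Use the coupling of Theorem \ref{T:flow}. Almost surely, $\cG$ holds for all large
$j$, and (B2) holds for all $e\in E$. The linear map $\sigma$ has norm at most
$C\delta^{-1/2}$, so distances of order $r$ vanish after rescaling.

Fix $e=(s,x)\in E$, let $A$ be the finger or the gap of $z=\sigma^{-1}e$, and let
$b$ be the flow line given by Proposition \ref{P:det}. We show that
\begin{equation}\label{UNIF}
\max_{n\le N}|b_n/\kappa-\gamma^e_{n/\nu}|\to0.
\end{equation}
There are indices $k_j$ with $k_j/\nu\to s$ and $x_j=b_{k_j}/\kappa\to x$. By
compactness and the continuity of $\gamma^e$, it suffices to check that
$y_j=b_{n_j}/\kappa\to\gamma^e_t$ along any subsequence on which $n_j/\nu\to t$ and
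$n_j-k_j$ has constant sign. If $n_j\ge k_j$, this follows at once from
\eqref{LINE}, Theorem \ref{T:flow} and (B2). Suppose that $n_j\le k_j$, and take
$y>\gamma^e_t$. Then $\phi^-_{st}(y)>x$ by (B2), so $\psi^-_{k_jn_j}(y)>x_j$ for
large $j$, and \eqref{LINE} forces $y_j<y$. The bound from below is symmetric. This
proves \eqref{UNIF}.

By \eqref{NEAR} and \eqref{UNIF}, $|y-\gamma^e_{t\wedge T}|\to0$ uniformly over
$(t,y)\in\sigma(A)$. The set $\sigma(A)$ is connected and contains a point tending
to $e$. For the finger, it meets $\{t=0\}$ and lies in $\{t\le s+o(1)\}$. For the
gap, it is unbounded to the right and lies in $\{t\ge s-o(1)\}$. So its projection
on the time axis is an interval tending to $[0,s]$ or to $[s,\infty)$,
respectively. Hence the Hausdorff distance from $\sigma(A)$ to the corresponding
graph tends to $0$. This holds almost surely for both sets and all $e\in E$
together, which proves the theorem.
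\end{proof}

\end{document}
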